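\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\OM}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Pairs of covectors and poset quasi-fibrations]
{Modular flats, pairs of covectors and poset quasi-fibrations}
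\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M\"ucksch's theorem that localization at a modular flat of corank one is a poset quasi-fibration of Salvetti complexes. It implies that supersolvable oriented matroids have aspherical Salvetti complexes. Our argument does not use the corank, so it yields a poset quasi-fibration for every modular flat.

The tools are the covector axioms and Quillen's Theorem~A. We replace each poset fiber by a poset of pairs of covectors, and then exchange the two entries of a pair.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

A standard way to prove that a space is aspherical is to fiber it over an aspherical base with aspherical fiber. For complements of complex hyperplane arrangements, such fibrations come from Stanley's modular flats \cite{Sta71,Sta72}. By work of Falk and Randell \cite{FR85} and Terao \cite{Ter86}, a modular flat of corank one gives a fiber bundle whose fiber is a punctured plane. Hence supersolvable arrangements are $K(\pi,1)$. Paris \cite{Par00} and Falk and Proudfoot \cite{FP02} obtained fiber bundles from modular flats of any corank.

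The complement of a complexified real arrangement has the homotopy type of its Salvetti complex \cite{Sal87}, and this complex $\Sc$ is defined for every oriented matroid \cite{GR90}. In that generality there is no linear projection to work with, but a flat $X$ still gives a localization map $\wt{\rho}_X:\Sc\to\Sc_X$. M\"ucksch proved that in corank one this map satisfies the hypothesis of Quillen's Theorem~B. He calls such maps \emph{poset quasi-fibrations}.

\begin{theorem}[{\cite[Thm.~6.4 and Thm.~1.1]{Mue24}}]
\label{thm:Intro}
Let $\OM$ be an oriented matroid.
\begin{enumerate}[(i)]
\item If $X$ is a modular flat of corank one, then $\wt{\rho}_X:\Sc\to\Sc_X$ is a poset quasi-fibration. Each of its poset fibers is homotopy equivalent to the affine Salvetti complex of an oriented matroid of rank two.
\item If $\OM$ is supersolvable, then $\Sc$ is aspherical.
\end{enumerate}
\end{theorem}

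The proof in \cite{Mue24} is the only one known to us. It stratifies the poset fibers and identifies the strata with covector posets of contractions. It then builds acyclic matchings on the strata from shellings of the covector sphere and patches them together by discrete Morse theory. The stratification relies on corank one, and higher corank is left open there.

The purpose of this note is to prove Theorem~\ref{thm:Intro} directly from the covector axioms. We need no stratification, shellability, discrete Morse theory or topological representation theorem. The corank enters only when we recognize the fiber as a graph. Thus we also find that $\wt{\rho}_X$ is a poset quasi-fibration for \emph{every} modular flat $X$ (Theorem~\ref{thm:Main}), which to our knowledge is new.

The idea is to use the symmetry between real and imaginary parts. We model the poset fiber over a cell $(\alpha,\alpha\circ B)$ of $\Sc_X$ by the pairs of covectors $(\sigma,\tau)$ without a common zero such that $\sigma|_X\geq\alpha$ and $\tau|_X=B$. After exchanging $\sigma$ and $\tau$, the same poset models the fiber over the vertex $(B,B)$, which does not depend on $\alpha$.

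Several ingredients have predecessors. Pairs of covectors encode the complexification in the work of Bj\"orner and Ziegler \cite{BZ92}. Comparing two posets through a relation with contractible fibers is a device of Quillen \cite[\S1]{Qui78}. Closest to our Proposition~\ref{prop:Pairs} is the proof of Salvetti's theorem by Dorpalen-Barry, Dugger and Proudfoot \cite[Sec.~4]{DDP25}. The two cells $(\sigma,\sigma\circ\tau)$ and $(\tau,\tau\circ\sigma)$ already appear together there, as does the contractibility of convex sets of covectors. That contractibility (Lemma~\ref{lem:Convex}) is a special case of a result of Bandelt, Chepoi and Knauer \cite[Prop.~15]{BCK18}, and Lemma~\ref{lem:Lift} follows from \cite[Lem.~3.5]{Mue24}. We prove both lemmas from scratch. What we add is the gluing property of Lemma~\ref{lem:Glue} and the use of the exchange to compare fibers.

\bigskip
Section~\ref{sec:Prelim} fixes notation and states the results of Quillen that we use. Sections~\ref{sec:Convex} and~\ref{sec:Modular} contain three lemmas on covectors, each resting on the elimination axiom. The main result is proved in Section~\ref{sec:Main}. In Section~\ref{sec:Groups} we draw the consequences for homotopy groups.

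\section{Preliminaries}
\label{sec:Prelim}

\subsection{Posets and Quillen's theorems}

All posets are finite, and topological statements about a poset refer to its order complex. A poset $P$ and its dual $P^\vee$ have the same order complex. Contractible posets are nonempty. A \emph{poset map} is an order preserving map $f:P\to Q$, and its \emph{poset fibers} are the subposets $(f\downarrow q):=f^{-1}(Q_{\leq q})$ for $q\in Q$.

Two poset maps $f,g$ with $f(x)\leq g(x)$ for all $x$ are homotopic \cite[1.3]{Qui78}. In particular, a poset with a least element is contractible. Quillen's Theorem~A says that a poset map whose poset fibers are all contractible is a homotopy equivalence \cite[Prop.~1.6]{Qui78}. We use it in the following form.

\begin{lemma}
\label{lem:Fiber}
Let $f:P\to Q$ be a poset map. Suppose that for every $q\in Q$ the poset $f^{-1}(q)$ is contractible, and that there is a poset map $r:(f\downarrow q)\to f^{-1}(q)$ with $r(x)\geq x$ for all $x$. Then $f$ is a homotopy equivalence.
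\end{lemma}
\begin{proof}
The map $r$ is a homotopy inverse of the inclusion $f^{-1}(q)\hookrightarrow(f\downarrow q)$, since both composites are $\geq$ the identity. So Theorem~A applies.
\end{proof}

\begin{definition}
A poset map $f:P\to Q$ is a \emph{poset quasi-fibration} if the inclusion $(f\downarrow a)\hookrightarrow(f\downarrow b)$ is a homotopy equivalence whenever $a\leq b$ in $Q$.
\end{definition}

For such a map and $x\in f^{-1}(a)$, Quillen's Theorem~B \cite[\S1]{Qui73} gives a long exact sequence
\begin{equation}
\label{eq:LES}
\cdots\to\pi_{i+1}(Q,a)\to\pi_i((f\downarrow a),x)\to\pi_i(P,x)\to\pi_i(Q,a)\to\cdots.
\end{equation}
It is needed only in Section~\ref{sec:Groups}.

\subsection{Oriented matroids}

We follow \cite[Sec.~4.1]{BLSWZ99}. Sign vectors in $\{+,-,0\}^E$ are ordered componentwise, with $0<+$ and $0<-$. We put
\[
z(\sigma):=\{e\in E\mid\sigma_e=0\},\qquad S(\sigma,\tau):=\{e\in E\mid\sigma_e=-\tau_e\neq0\}.
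\]
The composition $\sigma\circ\tau$ agrees with $\tau$ on $z(\sigma)$ and with $\sigma$ elsewhere.

An \emph{oriented matroid} $\OM=(E,\Lc)$ consists of a finite set $E$ and a set $\Lc\subseteq\{+,-,0\}^E$ of \emph{covectors}. The set $\Lc$ contains $\Zero$, is closed under negation and composition, and satisfies the elimination axiom: for $\sigma,\tau\in\Lc$ and $e\in S(\sigma,\tau)$, some $\eta\in\Lc$ vanishes at $e$ and agrees with $\sigma\circ\tau$ outside $S(\sigma,\tau)$. We say that $\eta$ arises by \emph{eliminating $e$ between $\sigma$ and $\tau$}. All we use about $\eta$ is that
\begin{equation}
\label{eq:Elim}
\eta_e=0,\qquad\text{and}\qquad \eta_f=\sigma_f\ \text{ whenever }\ \tau_f\in\{0,\sigma_f\}.
\end{equation}
For $A\subseteq E$, the restrictions $\sigma|_A$ of all covectors form an oriented matroid $(A,\Lc|_A)$.

The zero sets of covectors are the \emph{flats}. They form a geometric lattice $L$ in which the meet is intersection. As in \cite{Mue24}, we assume without loss of generality that $\OM$ is simple, that is, $\emptyset$ and all singletons are flats. The set $\Tc$ of \emph{topes} then consists of the covectors without zeros.

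The \emph{localization} at a flat $X$ is $\OM_X:=(X,\Lc|_X)$. We write $\Lc_X$ and $\Tc_X$ for its covectors and topes. Its lattice of flats is $L_{\leq X}$.

\subsection{Modular flats and supersolvability}

A flat $X$ is \emph{modular} if
\begin{equation}
\label{eq:Modular}
(Z\vee X)\cap Y=Z\vee(X\cap Y)\qquad\text{for all flats }Z\subseteq Y.
\end{equation}
The oriented matroid is \emph{supersolvable} if $L$ has a maximal chain of modular flats.

\subsection{The Salvetti complex}

The \emph{Salvetti complex} of $\OM$ is given by the poset
\[
\Sc:=\{(\sigma,T)\in\Lc\times\Tc\mid\sigma\leq T\},
\]
in which $(\sigma,T)\leq(\tau,R)$ means that $\sigma\geq\tau$ and $\sigma\circ R=T$. It is connected, since $(T,T)\leq(\sigma,T)$ and $(T,T)\leq(\Zero,R)$ for all $(\sigma,T)\in\Sc$ and $R\in\Tc$. The \emph{affine Salvetti complex} with respect to $g\in E$ is the subposet given by $\sigma_g=+$.

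Let $\Sc_X$ be the Salvetti complex of $\OM_X$. Restriction commutes with composition, so it defines a poset map
\[
\wt{\rho}_X:\Sc\to\Sc_X,\qquad(\sigma,T)\mapsto(\sigma|_X,T|_X).
\]
We abbreviate its poset fibers by $F_a:=(\wt{\rho}_X\downarrow a)$. For $B\in\Tc_X$ we have
\[
F_{(B,B)}=\{(\tau,R)\in\Sc\mid\tau|_X=B\}.
\]

\section{Convex sets of covectors}
\label{sec:Convex}

For any sign vector $\gamma$ on a subset $A\subseteq E$, let
\[
\Lc_{\geq\gamma}:=\{\sigma\in\Lc\mid\sigma|_A\geq\gamma\}.
\]
For a real arrangement, these are the faces lying in an intersection of open halfspaces.

\begin{lemma}
\label{lem:Convex}
If $\Lc_{\geq\gamma}$ is nonempty, then it is contractible.
\end{lemma}
\begin{proof}
After shrinking $A$, we may assume that $\gamma$ has no zeros. We use induction on $|E\setminus A|$. If $A=E$, then $\Lc_{\geq\gamma}=\{\gamma\}$. Otherwise pick $e\in E\setminus A$ and put $\Lc':=\Lc|_{E\setminus\{e\}}$. Restriction is a surjective poset map $f:\Lc_{\geq\gamma}\to\Lc'_{\geq\gamma}$ whose target is contractible by induction. We check that Lemma~\ref{lem:Fiber} applies to $f$.

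Let $\tau\in\Lc'_{\geq\gamma}$. The elements of $f^{-1}(\tau)$ differ only at $e$. If both signs $+$ and $-$ occur there, then so does $0$, by elimination. Hence $f^{-1}(\tau)$ has a least element $\wh{\tau}$ and is contractible.

For $\sigma\in(f\downarrow\tau)$ put $r(\sigma):=\sigma\circ\wh{\tau}$. Then $r(\sigma)\in f^{-1}(\tau)$ and $r(\sigma)\geq\sigma$. Let $\sigma\leq\sigma'$ in $(f\downarrow\tau)$. If $\sigma_e=0$, then $r(\sigma)=\wh{\tau}\leq r(\sigma')$. If $\sigma_e\neq0$, then $r(\sigma)=r(\sigma')$. So $r$ is a poset map.
\end{proof}

\section{Gluing covectors along a modular flat}
\label{sec:Modular}

From now on, $X$ is a modular flat of arbitrary corank.

\begin{lemma}
\label{lem:Lift}
Let $W$ be a flat disjoint from $X$. Then every $\alpha\in\Lc_X$ is the restriction of a covector vanishing on $W$.
\end{lemma}
\begin{proof}
Choose $\eta\in\Lc$ with $\eta|_X=\alpha$ such that the flat $Z:=z(\eta)\cap W$ is maximal, and suppose that $e\in W\setminus Z$. By \eqref{eq:Modular} we have $(Z\vee X)\cap W=Z$, so $e\notin Z\vee X$. Hence there is a covector $\omega$ with $z(\omega)=Z\vee X$ and $\omega_e=-\eta_e$. Eliminating $e$ between $\eta$ and $\omega$ gives a covector that agrees with $\eta$ on $Z\cup X$ and vanishes at $e$. This contradicts the choice of $\eta$.
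\end{proof}

\begin{lemma}
\label{lem:Glue}
Let $Y$ be a flat, and suppose that $B\in\Tc_X$ and $\sigma\in\Lc$ agree on $X\cap Y$. Then there is a covector $\tau$ with $\tau|_X=B$ and $\tau|_Y=\sigma|_Y$.
\end{lemma}
\begin{proof}
We use induction on $|Y\setminus z(\sigma)|$. The flat $W:=z(\sigma)\cap Y$ is disjoint from $X$, because $B$ has no zeros. By Lemma~\ref{lem:Lift} there are covectors $\eta$ that restrict to $B$ and vanish on $W$. Choose one for which $D:=S(\sigma,\eta)\cap Y$ is minimal. Since $\eta$ vanishes on $W$, we have $\eta_f\in\{0,\sigma_f\}$ for all $f\in Y\setminus D$. So if $D=\emptyset$, then $\tau:=\eta\circ\sigma$ is as required.

Suppose that $e\in D$, and let $\zeta$ arise by eliminating $e$ between $\sigma$ and $\eta$. By \eqref{eq:Elim}, $\zeta$ vanishes at $e$ and agrees with $\sigma$ on $Y\setminus D$, a set which contains both $X\cap Y$ and $W$. Thus $\zeta$ agrees with $B$ on $X\cap Y$ and has more zeros in $Y$ than $\sigma$. By induction there is a covector $\eta'$ with $\eta'|_X=B$ and $\eta'|_Y=\zeta|_Y$. It vanishes on $W$, and $S(\sigma,\eta')\cap Y\subseteq D\setminus\{e\}$. This contradicts the choice of $\eta$.
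\end{proof}

\begin{example}
Modularity cannot be dropped from Lemma~\ref{lem:Glue}. For the linear forms $x_1,x_2,x_3,x_1+x_2+x_3$ on $\RR^3$, the first two and the last two form disjoint flats. The signs $(+,+)$ on the first flat and $(+,-)$ on the second have no common extension.
\end{example}

\section{Pairs of covectors and the main result}
\label{sec:Main}

For $\gamma,\delta\in\Lc_X$ without a common zero, let
\[
\Pc(\gamma,\delta):=\{(\sigma,\tau)\in\Lc_{\geq\gamma}\times\Lc_{\geq\delta}\mid z(\sigma)\cap z(\tau)=\emptyset\}
\]
with the product order. For a real arrangement, $\sigma$ and $\tau$ are the sign vectors of the real and imaginary part of a point in the complexified complement.

\begin{proposition}
\label{prop:Pairs}
Let $a:=(\gamma,\gamma\circ\delta)\in\Sc_X$. Then
\[
p:\Pc(\gamma,\delta)\to F_a^\vee,\qquad(\sigma,\tau)\mapsto(\sigma,\sigma\circ\tau)
\]
is a poset map and a homotopy equivalence.
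\end{proposition}
\begin{proof}
If $\sigma|_X\geq\gamma$, then $\sigma|_X\circ\gamma\circ\delta=\sigma|_X\circ\delta$, and $\delta$ has no zeros on $X\cap z(\sigma)$. The first fact gives
\begin{equation}
\label{eq:Fiber}
F_a=\{(\sigma,T)\in\Sc\mid\sigma|_X\geq\gamma,\text{ and $T$ agrees with $\delta$ on }X\cap z(\sigma)\}.
\end{equation}
The second shows that every $\tau\in\Lc_{\geq\delta}$ agrees with $\delta$ on $X\cap z(\sigma)$, so $p$ takes values in $F_a$.

Let $(\sigma,\tau)\leq(\sigma',\tau')$. Then $\tau$ has no zeros on $z(\sigma')\subseteq z(\sigma)$, so it agrees with $\tau'$ there. Hence $\sigma'\circ(\sigma\circ\tau)=\sigma'\circ\tau'$, which says that $p(\sigma',\tau')\leq p(\sigma,\tau)$ in $\Sc$. Thus $p$ is a poset map to $F_a^\vee$.

It remains to check the hypotheses of Lemma~\ref{lem:Fiber}. Fix $s=(\sigma_0,T)\in F_a$ and put $Y:=z(\sigma_0)$. Then
\[
p^{-1}(s)=\{\sigma_0\}\times\{\tau\in\Lc\mid\tau|_X\geq\delta,\ \tau|_Y=T|_Y\}.
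\]
By \eqref{eq:Fiber}, $\delta$ and $T|_Y$ combine to a sign vector $\kappa$ on $X\cup Y$, and the second factor is $\Lc_{\geq\kappa}$. The tope $B:=\delta\circ\gamma\geq\delta$ of $\OM_X$ also agrees with $T$ on $X\cap Y$. So $\Lc_{\geq\kappa}$ is nonempty by Lemma~\ref{lem:Glue}, and contractible by Lemma~\ref{lem:Convex}. Finally,
\[
(p\downarrow s)=\{(\sigma,\tau)\in\Pc(\gamma,\delta)\mid\sigma\leq\sigma_0,\ \sigma_0\circ\tau=T\},
\]
and $r(\sigma,\tau):=(\sigma_0,\tau)$ is a poset map from $(p\downarrow s)$ to $p^{-1}(s)$ with $r(\sigma,\tau)\geq(\sigma,\tau)$.
\end{proof}

The definition of $\Pc(\gamma,\delta)$ is symmetric in $\gamma$ and $\delta$, while the cell $(\gamma,\gamma\circ\delta)$ is not. This gives the main result.

\begin{theorem}
\label{thm:Main}
For every modular flat $X$, the map $\wt{\rho}_X:\Sc\to\Sc_X$ is a poset quasi-fibration. Its poset fiber over $(\beta,B)\in\Sc_X$ is homotopy equivalent to $F_{(B,B)}$.
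\end{theorem}
\begin{proof}
Let $a\leq b$ in $\Sc_X$, and write $b=(\beta,B)=(\beta,\beta\circ B)$. Then $a=(\alpha,\alpha\circ B)$ for some $\alpha\geq\beta$. Put $q(\sigma,\tau):=p(\tau,\sigma)$ and consider the commutative diagram
\[
\begin{tikzcd}[column sep=14mm]
F_a^\vee \ar[d,hook] & \Pc(\alpha,B) \ar[l,"p"'] \ar[r,"q"] \ar[d,hook] & F_{(B,B)}^\vee \ar[d,equal]\\
F_b^\vee & \Pc(\beta,B) \ar[l,"p"'] \ar[r,"q"] & F_{(B,B)}^\vee.
\end{tikzcd}
\]
Both maps $p$ are homotopy equivalences by Proposition~\ref{prop:Pairs}. Exchanging the entries of a pair identifies the middle posets with $\Pc(B,\alpha)$ and $\Pc(B,\beta)$, and $B\circ\alpha=B\circ\beta=B$. So by the same proposition both maps $q$ are homotopy equivalences onto $F_{(B,B)}^\vee$. The right square now shows that the middle inclusion is a homotopy equivalence, and the left square shows the same for $F_a\hookrightarrow F_b$. The bottom row gives the last assertion.
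\end{proof}

In corank one the fiber is easy to recognize.

\begin{proposition}
\label{prop:Graph}
Suppose that $X$ has corank one, and let $n:=|E\setminus X|$ and $B\in\Tc_X$. Then $F_{(B,B)}$ is the face poset of the graph obtained from a path with $n$ edges by doubling each edge. This graph is the affine Salvetti complex of an oriented matroid of rank two on $n+1$ elements, and it is homotopy equivalent to a wedge of $n$ circles.
\end{proposition}
\begin{proof}
Choose $\omega\in\Lc$ with $z(\omega)=X$. Suppose that $\tau\in\Lc_{\geq B}$ vanishes at $e$. Then $z(\tau)\cap X=\emptyset$ and $\{e\}\vee X=E$, so \eqref{eq:Modular} with $Z=\{e\}$ and $Y=z(\tau)$ gives $z(\tau)=\{e\}$. Thus $\tau$ lies below exactly two topes, namely $\tau\circ(\pm\omega)$. Hence $(\Lc_{\geq B})^\vee$ is the face poset of a graph $\Gamma$, which is a tree by Lemma~\ref{lem:Convex}.

Each $e\in E\setminus X$ is the zero of some edge of $\Gamma$, by Lemma~\ref{lem:Lift}. This edge is unique, since eliminating between two such edges would give an element of $\Lc_{\geq B}$ with two zeros. So $\Gamma$ has $n$ edges. For any vertex $T$, the vertices $(\pm\omega)\circ T$ differ in $n$ coordinates, whereas adjacent vertices differ in one. Therefore $\Gamma$ is a path.

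In $F_{(B,B)}$, a vertex $T$ of $\Gamma$ contributes the element $(T,T)$. An edge $\tau$ contributes the two elements $(\tau,\tau\circ(\pm\omega))$, each lying above exactly the two ends of $\tau$. So we obtain $\Gamma$ with doubled edges. This is the Salvetti complex of $n$ points on a real line, that is, the affine Salvetti complex of $n+1$ lines through the origin of $\RR^2$.
\end{proof}

Theorem~\ref{thm:Main} and Proposition~\ref{prop:Graph} together prove Theorem~\ref{thm:Intro}(i).

\section{Asphericity and fundamental groups}
\label{sec:Groups}

The remaining deductions are the usual ones, cf.\ \cite{FR85} and \cite[Sec.~7]{Mue24}.

\begin{corollary}
\label{coro:Split}
Let $X$ be a modular flat and $B\in\Tc_X$. Then $F_{(B,B)}$ is connected, and for all $i\geq1$ there is a split exact sequence
\[
1\to\pi_i(F_{(B,B)})\to\pi_i(\Sc)\to\pi_i(\Sc_X)\to1.
\]
In particular, $\Sc$ is aspherical if and only if both $\Sc_X$ and $F_{(B,B)}$ are.
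\end{corollary}
\begin{proof}
Choose $\omega\in\Lc$ with $z(\omega)=X$. The map $\iota:\Lc_X\to\Lc$, $\sigma|_X\mapsto\omega\circ\sigma$, is well defined and preserves order, composition and topes. So $(\alpha,A)\mapsto(\iota(\alpha),\iota(A))$ is a poset map and a section of $\wt{\rho}_X$. By Theorem~\ref{thm:Main} we have the sequence \eqref{eq:LES}, based at $(\iota(B),\iota(B))$, and the section makes its connecting maps trivial. As $\Sc$ is connected, all claims follow.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:Intro}(ii)]
Let $\emptyset=X_0<X_1<\dots<X_r=E$ be a maximal chain of modular flats. Then $\Sc$ is aspherical and
\[
\pi_1(\Sc)\cong G_r\rtimes(G_{r-1}\rtimes(\cdots\rtimes G_1)),
\]
where $G_i$ is a free group of rank $|X_i\setminus X_{i-1}|$.
\end{corollary}
\begin{proof}
The complex $\Sc_{X_0}$ is a point. The identity \eqref{eq:Modular} passes to the sublattice $L_{\leq X_i}$, so $X_{i-1}$ is a modular flat of corank one of $\OM_{X_i}$. By Proposition~\ref{prop:Graph}, the corresponding fiber is aspherical with fundamental group $G_i$. Now apply Corollary~\ref{coro:Split} to $\Sc_{X_i}\to\Sc_{X_{i-1}}$ for $i=1,\dots,r$.
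\end{proof}

\end{document}
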